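# Exact density-ratio bounds for sampling without replacement, and a proof of the Dümbgen–Wellner conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dümbgen, Samworth and Wellner found the largest possible ratio of hypergeometric to binomial probabilities when the sample is at most about half of the population. We determine this extremal constant exactly for every population size, every sample size and every number of colours. This gives the optimal constant in the pointwise finite de Finetti inequality with the empirical mixing measure. We also prove that the density ratio of a sum of independent Bernoulli variables to the binomial law with the same mean is at most the ratio of the binomial variance to the variance of the sum. The Poisson limit of this inequality proves a conjecture of Dümbgen and Wellner.

## 1. Known and new results

For distributions $Q,P$ on a countable set, let
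$$\rho(Q,P)=\sup_x \frac{Q(\{x\})}{P(\{x\})},\qquad 0/0:=0 .$$
This is the least constant $C$ with $Q\le CP$. A bound on $\rho$ also bounds the total variation, Hellinger, Kullback–Leibler and $\chi^2$ distances [DSW, Proposition 1]. We write $[a]_k=a(a-1)\cdots(a-k+1)$.

### 1.1 Sampling with and without replacement

An urn contains $N$ balls, of which $L_i\ge0$ have colour $i$, for $i=1,\dots,d$. Let $H_{\mathbf L}$ and $M_{\mathbf L}$ be the laws of the colour counts in $n$ draws without and with replacement. These are the multivariate hypergeometric and multinomial laws. Put
$$R_d(N,n)=\max_{L_1+\dots+L_d=N}\rho(H_{\mathbf L},M_{\mathbf L}).$$

To my knowledge, the best previous results are the following.

* Dümbgen, Samworth and Wellner [DSW, Theorem 2] proved
$$R_2(N,n)=(1-1/N)^{-(n-1)}\qquad\text{if } n-1\le N/2. \tag{1}$$
* Freedman's argument [F] gives $R_d(N,n)\le N^n/[N]_n$. It follows that the $n$-dimensional marginal of an exchangeable vector of length $N$ is at most $N^n/[N]_n$ times a mixture of i.i.d. laws; see [GJK].
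* For $d$ letters and $dn<N$, Ye, Bergh and Datta [YBD, Theorem 1] recently obtained such a domination, for some mixing measure, with constant at most $(1-dn/N)^{-1}$.

Bounds in total variation [DF], relative entropy [S, HM, JGK] and $\chi^2$ divergence [HN] are also known. These concern weaker notions of distance.

Our first theorem evaluates $R_d(N,n)$ in all cases. Let $e_0=1$ and $e_m=(1+1/m)^m$ for $m\ge1$, so that $e_m$ increases to $e$.

**Theorem 1.** For all $d\ge2$ and $1\le n\le N$,
$$R_d(N,n)=\prod_{t=1}^{n-1}\max\left\{1,\ \frac{\bigl(1+\frac1{N-t}\bigr)^{n-t}}{e_{\lfloor (t-1)/(d-1)\rfloor}}\right\}. \tag{2}$$
Let $T$ be the number of factors in (2) that exceed $1$. The maximum is attained by the urn with $N-T$ balls of colour $d$ and $T$ balls divided as evenly as possible among the other colours, at the sample that contains all these $T$ balls.

To describe the size of (2), define for $0\le x<1$
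$$\Lambda(x)=\sum_{m\ge0}(x-\log e_m)_+=\max_{m\ge1}\Bigl\{mx+\log\frac{m!}{m^m}\Bigr\}.$$
The two expressions agree because $e_0\cdots e_{m-1}=m^m/m!$. This function also arises in the binomial–Poisson comparison of Christensen, Fischer and Kvols [CFK].

**Corollary 2.** Let $2\le n<N$ and $\alpha=(n-1)/(N-1)$.

**(a)** The identity $R_2(N,n)=(1-1/N)^{-(n-1)}$ holds if and only if $\bigl(1+\frac1{N-2}\bigr)^{n-2}\le2$. Thus its true range is $n\le N\log2+O(1)$.

**(b)** We have $\log R_d(N,n)\le(d-1)\Lambda(\alpha)$. In particular,
$$R_d(N,n)\le e^{(d-1)\alpha}\ \text{ if }\alpha\le\log2,\qquad R_d(N,n)\le\Bigl(\frac e2\cdot\frac{N-1}{N-n}\Bigr)^{(d-1)/2}\ \text{ always.}$$

**(c)** If $d$ is fixed, $N\to\infty$ and $n/N\to x\in(0,1)$, then $\log R_d(N,n)\to(d-1)\Lambda(x)$.

**(d)** Let $\xi_1,\dots,\xi_N$ be exchangeable with values in a set of size $d$, and let $\hat P$ be their empirical distribution. Then
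$$\mathcal L(\xi_1,\dots,\xi_n)\le R_d(N,n)\;\mathbb E\bigl[\hat P^{\otimes n}\bigr],$$
and no smaller constant works for all such vectors.

When $dn<N$, part (b) gives $R_d(N,n)\le e^{(d-1)n/N}<(1-dn/N)^{-1}$. So (d) improves the classical bound of [YBD] quoted above throughout its range, and it also applies outside that range. The optimality in (d) refers to the empirical mixing measure. I do not claim optimality among all mixing measures.

### 1.2 Sums of independent Bernoulli variables

Let $X=\sum_i Z_i$, where the $Z_i$ are independent Bernoulli variables with means $p_i$. Put
$$\lambda=\sum_ip_i,\qquad \sigma^2=\sum_ip_i(1-p_i),\qquad \Delta=\frac1\lambda\sum_ip_i^2=1-\frac{\sigma^2}{\lambda}.$$
Theorem 3 of [DSW] includes the bound $\rho(\mathrm{Bin}(n,p),\mathrm{Poiss}(np))\le(1-p)^{-1}$. Dümbgen and Wellner [DW] extended it to
$$\rho(\mathcal L(X),\mathrm{Poiss}(\lambda))\le(1-\max_ip_i)^{-1}.$$
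They conjectured that $\max_i p_i$ can be replaced by $\Delta$, which is never larger and can be much smaller. They proved this for $\lambda\le1$, in the stronger form $\rho\le e^\Delta$. I know of no earlier proof for general $\lambda$. We prove a binomial inequality that implies the conjecture.

**Theorem 3.** **(a)** Let $p_1,\dots,p_n\in[0,1]$ have average $p$, and suppose $\sigma^2>0$. Then
$$\rho\bigl(\mathcal L(X),\mathrm{Bin}(n,p)\bigr)\le\frac{np(1-p)}{\sigma^2}.$$

**(b)** For every finite or infinite sequence $(p_i)$ with $\lambda<\infty$ and $\sigma^2>0$,
$$\rho\bigl(\mathcal L(X),\mathrm{Poiss}(\lambda)\bigr)\le\frac{\lambda}{\sigma^2}=\frac1{1-\Delta}.$$

These are pointwise, multiplicative counterparts of the total variation bounds of Ehm [E] and Barbour and Hall [BH].

For no $n\ge2$ can the variance ratio in (a) be replaced by a smaller power of itself. Indeed, take the parameters $(t,0,\dots,0)$ and let $t\to0$. The left side is $(1-t/n)^{-(n-1)}$ and the right side is $(1-t/n)/(1-t)$. Both equal $1+\frac{n-1}{n}t+O(t^2)$. The same example works for (b), where the two sides are $e^t$ and $(1-t)^{-1}$.

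## 2. A two-colour lemma

For integers $0\le k\le L$, put
$$a(L,k)=\frac{[L]_k}{L^k}=\prod_{i=0}^{k-1}\Bigl(1-\frac iL\Bigr),\qquad a(0,0)=1.$$
If $0\le k_i\le L_i$ and $\sum_i k_i=n$, then
$$\frac{H_{\mathbf L}(\{\mathbf k\})}{M_{\mathbf L}(\{\mathbf k\})}=r(\mathbf L,\mathbf k):=\frac{\prod_i a(L_i,k_i)}{a(N,n)}. \tag{3}$$
Call such a pair $(\mathbf L,\mathbf k)$ a *configuration*. Then $R_d(N,n)$ is the maximum of $r$ over all configurations. Say that colour $i$ is *exhausted* if $k_i=L_i$.

**Lemma 4.** For $d=2$ and any $0\le n\le N$, some configuration maximizing $r$ has an exhausted colour.

The first reduction in the proof, and the use of Stirling's formula, follow [DSW]. The new ingredient is the exact identity (8), which uses a half-shifted Stirling formula for the unsampled balls. It lets us compare configurations at every sampling fraction.

### 2.1 Stirling remainders

Binet's formula states that
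$$\log\Gamma(x)=\tfrac12\log(2\pi)+(x-\tfrac12)\log x-x+\theta(x),\qquad \theta(x)=\int_0^\infty e^{-xt}w(t)\,dt,$$
where $w(t)=t^{-1}\bigl(\frac12\coth\frac t2-\frac1t\bigr)$. By [DSW, Lemma 10], $\frac1{12}e^{-t/12}<w(t)<\frac1{12}$. Hence
$$\frac1{12x+1}<\theta(x)<\frac1{12x},\qquad 0<\theta(x)-\theta(y)<\frac1{12x}-\frac1{12y}\quad(0<x<y). \tag{4}$$

For integers $j\ge0$, define $\eta_j$ by
$$\log j!=\tfrac12\log(2\pi)+(j+\tfrac12)\log(j+\tfrac12)-(j+\tfrac12)-\eta_j .$$
The duplication formula for $\Gamma$ gives
$$\eta_j=\theta(j+\tfrac12)-\theta(2j+1)=\int_0^\infty e^{-(j+1/2)t}\,\frac1{t^2}\Bigl(1-\frac{t/2}{\sinh(t/2)}\Bigr)dt .$$
For $u>0$ we have $1>u/\sinh u\ge e^{-u^2/6}>1-u^2/6$. So the factor multiplying the exponential lies in $(0,\frac1{24})$. Therefore
$$(\eta_j)_{j\ge0}\text{ is convex},\qquad 0<\eta_j<\frac1{24j+12}. \tag{5}$$
Directly from the definition,
$$\eta_0-2\eta_1+\eta_2=\tfrac12\log\tfrac{3125}{2916}>0.034. \tag{6}$$

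### 2.2 Proof of Lemma 4

Take a maximizing configuration, and suppose that $j_i:=L_i-k_i\ge1$ for $i=1,2$.

Suppose first that $k_1\le1$. Replace $(L_1,L_2)$ by $(k_1,N-k_1)$. The factor $a(L_1,k_1)$ remains $1$, and $a(L_2,k_2)$ does not decrease. This gives a maximizer with colour 1 exhausted. The case $k_2\le1$ is symmetric.

It remains to rule out $k_1,k_2\ge2$. Assume this holds, and put
$$s=N-n=j_1+j_2\ge2,\qquad \delta=\frac{n-1}N,\qquad q=1-\delta=\frac{s+1}N .$$

**Consequences of maximality.** Replacing $(k_1,k_2)$ by $(k_1+1,k_2-1)$ multiplies $r$ by
$$\frac{1-k_1/L_1}{1-(k_2-1)/L_2}.$$
Hence $(k_2-1)/L_2\le k_1/L_1$. The mediant of these two fractions is $\delta$, and it lies between them. Exchanging the colours, we get $k_i-1\le\delta L_i\le k_i$ for both $i$. Thus
$$L_i\ge3,\qquad L_i\ge1/\delta,\qquad j_i\le qL_i\le j_i+1. \tag{7}$$

**An exact identity.** For $u,v>0$ let $\phi(u,v)=u\log(u/v)-u+v\ge0$. For $L\ge1$ and $0\le j\le L$, the definitions of $\theta$ and $\eta$ give
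$$\log a(L,L-j)=-(j+\tfrac12)\log q-\delta L+\theta(L)+\eta_j-\phi(j+\tfrac12,qL).$$
Applying Binet's formula to $N!=N\Gamma(N)$ and $s!=\Gamma(s+1)$ gives
$$\log a(N,n)=-(s+\tfrac12)\log q-\delta N+\theta(N)-\theta(s+1).$$
So every two-colour configuration with $L_1,L_2\ge1$ satisfies
$$\log r=-\tfrac12\log q+\theta(s+1)-\theta(N)+D, \tag{8}$$
where
$$D=\sum_{i=1}^2\bigl[\theta(L_i)+\eta_{j_i}-\phi(j_i+\tfrac12,qL_i)\bigr].$$
Only $D$ depends on the configuration. We now find a configuration that beats our supposed maximizer.

**Case 1: $\delta\le2/3$.** By (4), (5) and (7), each of $\theta(L_i)$ and $\eta_{j_i}$ is less than $1/36$. Hence $D<1/9$.

If $\delta\le1/3$, then $q\ge2/3$, and we also have
$$\theta(L_i)<\frac{\delta}{12},\qquad \eta_{j_i}<\frac1{18(j_i+1)}\le\frac1{18qL_i}\le\frac\delta{12}.$$
Therefore $D<\min(\delta/3,1/9)$ throughout Case 1.

The function $h(\delta)=\delta+\frac12\log(1-\delta)$ is concave, with $h(0)=0$, $h(1/3)>0.13$ and $h(2/3)>0.117$. The last two values exceed $1/9$. So $h(\delta)\ge\min(\delta/3,1/9)>D$, which says that $-\frac12\log q+D<\delta$.

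By (4), $\theta(s+1)-\theta(N)<\delta/(12qN)\le\delta/(4N)$. Now (8) gives
$$\log r<\delta+\frac{\delta}{4N}<-(n-1)\log\Bigl(1-\frac1N\Bigr).$$
The right side is the value of $\log r$ at $L_1=k_1=1$. This contradicts maximality.

**Case 2: $q<1/3$.** By (7), $L_i\ge1/q>3$, so $L_i\ge\max(1/q,4)$. Hence
$$\theta(L_1)+\theta(L_2)<\tfrac16\min(q,\tfrac14).$$
Convexity gives $\eta_{j_1}+\eta_{j_2}\le\eta_1+\eta_{s-1}$ and $\eta_{s-1}-\eta_s\le\eta_1-\eta_2$. Together with (6), these bounds yield
$$D<\tfrac16\min(q,\tfrac14)+\eta_0+\eta_s-0.034. \tag{9}$$

Consider the configuration $L_1'=k_1'=m$, where $1\le m\le n$ and $x:=qm<1$. Its value of $D$ is
$$D'=\theta(m)+\theta(N-m)+\eta_0+\eta_s-\phi(\tfrac12,x)-\phi(s+\tfrac12,s+1-x).$$
For fixed $z$, the function $u\mapsto\phi(u,u+z)$ is nonincreasing, because its derivative is $\frac{y}{1+y}-\log(1+y)\le0$ with $y=z/u$. Since $s\ge2$, the sum of the two $\phi$ terms is at most
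$$\ell(x):=\phi(\tfrac12,x)+\phi(\tfrac52,3-x)=\tfrac12\log\frac1{2x}+\tfrac52\log\frac5{6-2x}.$$
By (4) and (9),
$$D'-D>0.034+\frac1{12m+1}-\tfrac16\min(q,\tfrac14)-\ell(x). \tag{10}$$
The function $\ell$ is convex, with $\ell(\frac12)=0$ and
$$\begin{aligned}
\ell(\tfrac38)&=\tfrac12\log\tfrac43+\tfrac52\log\tfrac{20}{21}<0.022,\\
\ell(\tfrac58)&=\tfrac12\log\tfrac45+\tfrac52\log\tfrac{20}{19}<0.017,\\
\ell(\tfrac23)&=\tfrac12\log\tfrac34+\tfrac52\log\tfrac{15}{14}<0.029 .
\end{aligned}$$

If $\frac14<q<\frac13$, take $m=2$. Then $x\in(\frac12,\frac23)$, and (10) gives
$$D'-D>0.034+\tfrac1{25}-\tfrac1{24}-0.029>0 .$$

If $q\le\frac14$, choose an integer $m$ with $x=qm\in[\frac38,\frac58]$. This choice is admissible, since $1\le m\le\frac{5N}{8(s+1)}<\frac23N<n$. Moreover $\frac1{12m+1}=\frac q{12x+q}>\frac q8$. So (10) gives
$$D'-D>0.034-\tfrac q{24}-0.022\ge0.012-\tfrac1{96}>0 .$$

In both subcases, (8) contradicts maximality. ∎

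## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Among the configurations maximizing (3), take one with the most exhausted colours. Suppose two colours $i,j$ are not exhausted. Apply Lemma 4 to these two colours, with totals $L_i+L_j$ and $k_i+k_j$, and leave the other colours unchanged. This does not decrease $r$, and it increases the number of exhausted colours, a contradiction.

After relabelling, we may therefore restrict to configurations with $L_i=k_i=m_i$ for all $i<d$. With $K=m_1+\dots+m_{d-1}\in\{0,\dots,n\}$,
$$r=\frac{a(N-K,n-K)}{a(N,n)}\prod_{i<d}a(m_i,m_i).$$

We have $a(m,m)=m!/m^m=(e_0\cdots e_{m-1})^{-1}$. Thus $\prod_{i<d}a(m_i,m_i)^{-1}$ is a product of $K$ entries from the list that contains each of $e_0<e_1<\cdots$ exactly $d-1$ times. It is at least the product of the $K$ smallest entries,
$$\prod_{t=1}^K e_{\lfloor(t-1)/(d-1)\rfloor},$$
with equality when the $m_i$ differ by at most one.

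Next put
$$u_t=\frac{a(N-t,n-t)}{a(N-t+1,n-t+1)},\qquad 1\le t\le n .$$
Then $u_n=1$, and $u_t=\bigl(1+\frac1{N-t}\bigr)^{n-t}$ for $t<n$. Consequently
$$R_d(N,n)=\max_{0\le K\le n}\ \prod_{t=1}^K\frac{u_t}{e_{\lfloor(t-1)/(d-1)\rfloor}}. \tag{11}$$
For $t<n$,
$$\log u_t=\frac{n-t}{N-t}\,\log e_{N-t}, \tag{12}$$
and both factors on the right are positive and nonincreasing in $t$. So the factors in (11) are nonincreasing in $t$, and the one with $t=n$ is at most $1$. The maximum in (11) is therefore attained by keeping exactly the factors that exceed $1$, that is, at $K=T$. This proves (2) and identifies the extremal configuration. ∎

**Proof of Corollary 2.**

(a) The first factor in (2) is $(1-1/N)^{-(n-1)}$. For $n=2$ there are no others. For $n\ge3$ and $d=2$, monotonicity shows that all later factors equal $1$ if and only if $u_2\le e_1=2$.

(b) By (12), $\log u_t\le\alpha$. Each index $m$ occurs in the denominators of (2) at most $d-1$ times. Hence $\log R_d(N,n)\le(d-1)\Lambda(\alpha)$. For $\alpha\le\log2$ we have $\Lambda(\alpha)=\alpha$. In general, $m!\le e\sqrt m\,(m/e)^m$ because $\theta$ decreases, so
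$$e^{\Lambda(\alpha)}\le\sup_{m>0}\,e\sqrt m\,e^{-m(1-\alpha)}=\Bigl(\frac{e}{2(1-\alpha)}\Bigr)^{1/2}.$$

(c) Here $\alpha$ stays bounded away from $1$, while $\log e_m\to1$. So only a bounded number of factors in (2) exceed $1$. For each fixed $t$, $\log u_t\to x$ by (12). The claim follows.

(d) Given $\hat P$, the vector $(\xi_1,\dots,\xi_n)$ is an ordered sample without replacement from the urn $\mathbf L=N\hat P$. The likelihood ratio of an ordered sample with respect to $\hat P^{\otimes n}$ is again (3). So the conditional law is at most $R_d(N,n)\hat P^{\otimes n}$, and we take expectations. A uniformly random ordering of the extremal urn attains the constant. ∎

## 4. Proof of Theorem 3

We use Stein's method with the binomial operator of Ehm [E]. The sign pattern of the Stein solution in Step 3 is standard [BE, E]. The new point is that its only positive increment is, up to the factor $npq$, exactly the expectation of a tent function that also bounds the Stein error term from below.

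We need two classical facts about a sum $X$ of $n$ independent Bernoulli variables with average parameter $p$.

* Its mass function is log-concave, by Newton's inequalities.
* If $Y\sim\mathrm{Bin}(n,p)$, then $\mathbb E\,\tau(X)\ge\mathbb E\,\tau(Y)$ for every concave function $\tau$ (Hoeffding [H, Theorem 3]).

In this section $q=1-p$ and $q_i=1-p_i$. Let $b$ and $\beta$ be the mass functions of $X$ and $Y$. Part (a) follows from
$$\sigma^2\,b(x)\le npq\,\beta(x),\qquad 0\le x\le n. \tag{13}$$
By continuity, we may assume that all $p_i\in(0,1)$. Note that
$$npq-\sigma^2=\sum_i(p_i-p)^2\ge0.$$
For $x\in\{0,n\}$, the arithmetic–geometric mean inequality gives $b(x)\le\beta(x)$, and (13) follows. From now on fix $1\le x\le n-1$.

Define
$$W=\sum_i(p_i-p)Z_i,\qquad F(y)=\mathbb E[W\mid X=y].$$
Then $F(0)=F(n)=0$, and
$$\mathbb EF(X)=\sum_i(p_i-p)p_i=npq-\sigma^2. \tag{14}$$

**Step 1: a Stein identity.** For any function $g$ on $\{0,\dots,n+1\}$,
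$$\mathbb E[p_i(1-Z_i)g(X+1)]=\mathbb E[q_iZ_i\,g(X)],$$
since both sides equal $p_iq_i\,\mathbb Eg(X-Z_i+1)$. Sum over $i$, using $\sum_ip_i(1-Z_i)=p(n-X)-W$ and $\sum_iq_iZ_i=qX-W$. This gives
$$\mathbb E\bigl[p(n-X)g(X+1)-qXg(X)\bigr]=\mathbb E\bigl[F(X)\,(g(X+1)-g(X))\bigr]. \tag{15}$$

**Step 2: $F$ lies above a tent.** We claim that $F(y)/y$ is nonincreasing on $\{1,\dots,n\}$. Related monotonicity results for inclusion probabilities are due to Yu [Y]; here is a direct proof.

Let $b_i$ and $b_{ij}$ be the mass functions of $X-Z_i$ and $X-Z_i-Z_j$. We have $\mathbb P(Z_i=1,X=y)=p_ib_i(y-1)$, and these numbers sum to $y\,b(y)$. Hence
$$\frac{F(y)}y+p=\frac{\sum_ip_i^2\,b_i(y-1)}{\sum_ip_i\,b_i(y-1)} .$$
For $1\le y<n$, cross-multiplying shows that $F(y)/y-F(y+1)/(y+1)$ has the sign of
$$\sum_{i<j}p_ip_j(p_i-p_j)\bigl[b_i(y-1)b_j(y)-b_i(y)b_j(y-1)\bigr].$$
Substitute $b_i(y)=q_jb_{ij}(y)+p_jb_{ij}(y-1)$ and the corresponding formula for $b_j$. The sum becomes
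$$\sum_{i<j}p_ip_j(p_i-p_j)^2\bigl[b_{ij}(y-1)^2-b_{ij}(y)\,b_{ij}(y-2)\bigr].$$
This is nonnegative by log-concavity, which proves the claim. Since $F(n)=0$, it also follows that $F\ge0$.

Replacing every $Z_i$ by $1-Z_i$ replaces $X$ by $n-X$ and leaves $W$ unchanged. So $F(y)/(n-y)$ is nondecreasing on $\{0,\dots,n-1\}$. The two monotonicity statements give, for $0\le y\le n$,
$$F(y)\ge F(x)\,\tau(y),\qquad \tau(y):=\min\Bigl\{\frac yx,\ \frac{n-y}{n-x}\Bigr\}.$$
The function $\tau$ is concave and $F(x)\ge0$. By (14) and Hoeffding's inequality,
$$F(x)\,\mathbb E\tau(Y)\le F(x)\,\mathbb E\tau(X)\le npq-\sigma^2. \tag{16}$$

**Step 3: the Stein solution.** For $0\le y<n$ put
$$\omega(y)=p(n-y)\beta(y)=q(y+1)\beta(y+1),$$
and let $\omega(-1)=\omega(n)=0$. Define $g(0)=g(n+1)=0$ and
$$g(y+1)=\begin{cases}-\beta(x)\,\mathbb P(Y\le y)/\omega(y),&0\le y<x,\\[2pt] \ \ \,\beta(x)\,\mathbb P(Y>y)/\omega(y),&x\le y<n.\end{cases}$$
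Then for $0\le y\le n$,
$$p(n-y)g(y+1)-qy\,g(y)=\frac{\omega(y)g(y+1)-\omega(y-1)g(y)}{\beta(y)}=\mathbf 1\{y=x\}-\beta(x). \tag{17}$$
Consider the two ratios
$$\frac{\mathbb P(Y\le y)}{\omega(y)}=\frac1{p(n-y)}\sum_{k\ge0}\frac{\beta(y-k)}{\beta(y)},\qquad \frac{\mathbb P(Y>y)}{\omega(y)}=\frac1{q(y+1)}\sum_{k\ge0}\frac{\beta(y+1+k)}{\beta(y+1)} .$$
By log-concavity of $\beta$, the first increases in $y$ and the second decreases. So $g(y+1)-g(y)\le0$ for all $y\in\{1,\dots,n-1\}\setminus\{x\}$. The remaining increment is
$$S:=g(x+1)-g(x)=\frac{\mathbb P(Y<x)}{qx}+\frac{\mathbb P(Y>x)}{p(n-x)} .$$
Insert (17) into (15). Since $F\ge0$ and $F(0)=F(n)=0$, we obtain
$$b(x)-\beta(x)\le b(x)\,F(x)\,S. \tag{18}$$

**Step 4: $npq\,S=\mathbb E\tau(Y)$.** The identity $(np-y)\beta(y)=\omega(y)-\omega(y-1)$ telescopes to give
$$\begin{aligned}\mathbb E[Y;\,Y<x]&=np\,\mathbb P(Y<x)-qx\,\beta(x),\\ \mathbb E[n-Y;\,Y>x]&=nq\,\mathbb P(Y>x)-p(n-x)\,\beta(x).\end{aligned}$$
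Divide the first line by $x$ and the second by $n-x$. Add them, together with the term $\tau(x)\beta(x)=\beta(x)$. The multiples of $\beta(x)$ cancel, leaving
$$\mathbb E\tau(Y)=\frac{np\,\mathbb P(Y<x)}x+\frac{nq\,\mathbb P(Y>x)}{n-x}=npq\,S .$$

**Conclusion.** By Step 4 and (16), $F(x)S\le1-\sigma^2/(npq)$. So (18) yields
$$b(x)-\beta(x)\le b(x)\Bigl(1-\frac{\sigma^2}{npq}\Bigr).$$
This is (13), and part (a) is proved.

For part (b), first let the sequence $(p_i)$ be finite. Append zeros until it has length $n$; this does not change $b$, $\lambda$ or $\sigma^2$. Apply (13) with $p=\lambda/n$ and let $n\to\infty$. We get
$$\sigma^2\,b(x)\le\lambda\,e^{-\lambda}\frac{\lambda^x}{x!}\qquad\text{for all }x\ge0.$$
For an infinite summable sequence, apply this inequality to the partial sums. Their means, variances and point probabilities converge to those of $X$, so the inequality passes to the limit. ∎
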